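\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
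\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fin}{\mathrm{Fin}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\acc}{acc}

\begin{document}

\title{The eight gap spectra of analytic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\I$ be an ideal on $\omega$. The gap spectrum of $\I$ is the set of all types $(\kappa,\lambda)$ of linear gaps in $\cP(\omega)/\I$. Todorcevic posed the problem of determining the gap spectra of analytic ideals.

We show that under the Proper Forcing Axiom there are exactly eight such spectra. The types $(\omega,\omega_2)$ and $(\omega_1,\omega_1)$ always occur, whereas $(\omega,\omega_1)$, $(\omega_1,\omega_2)$ and $(\omega_2,\omega_2)$ occur in every possible combination, already for $\mathbf{\Pi}^0_3$ ideals. One half of this classification is a theorem of ZFC: every type of gap in $\cP(\omega)/\fin$ occurs in every analytic quotient.

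We also describe the values taken on analytic ideals by the Rothberger number, and show that they are the same as those taken by the ideal bounding number of Filip\'ow and Kwela.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\I$ be an ideal on $\omega$. Its \emph{gap spectrum} $\Spec(\I)$ consists of all pairs of infinite regular cardinals $\kappa\leq\lambda$ such that $\cP(\omega)/\I$ has a linear $(\kappa,\lambda)$-gap. The least $\lambda$ with $(\omega,\lambda)\in\Spec(\I)$ is the \emph{Rothberger number} $\bb_R(\I)$ of Brendle and Mej\'{\i}a~\cite{BM}. It is a close relative of the cardinal $\bb(\I,\I,\I)$ studied by Filip\'ow and Kwela~\cite{FK,Kwela}, which is the least size of a family forming a gap with the constant functions in $\omega^\omega/\I$. Both cardinals are part of a broader question: which gaps can a definable quotient have?

By classical theorems of Hausdorff and Rothberger, $\Spec(\fin)$ contains $(\omega_1,\omega_1)$ and $(\omega,\bb)$. Under the Proper Forcing Axiom (PFA) it contains nothing else \cite[Theorem~8.6]{TodPartition}. Mazur~\cite{Mazur} found $(\omega_1,\omega_1)$-gaps for all $\mathbf{\Sigma}^0_2$ ideals, and Todorcevic~\cite{TodQuotients} found them for all analytic ideals. Todorcevic also proved that $\Spec(\fin)\subseteq\Spec(\I)$ for a class of ideals containing the $\mathbf{\Sigma}^0_2$ ideals and the analytic P-ideals. He posed the problem of determining the gap spectra of analytic quotients (\cite[Problem~2]{TodQuotients}; see also \cite[Section~5]{FarahMemoir}).

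Later it turned out that the spectrum does depend on the ideal. Farah~\cite{FarahGaps} obtained $(\cc,\cc)$-gaps for $\mathbf{\Sigma}^0_2$ P-ideals under Martin's axiom. Kankaanp\"a\"a~\cite{Kankaanpaa} showed that the Rothberger number of the nowhere dense ideal is $\add(\mathcal M)$. Brendle and Mej\'{\i}a~\cite{BM} constructed $(\omega,\omega_1)$-gaps for some $\mathbf{\Sigma}^0_2$ ideals in ZFC.

Our main result is the complete list of possible spectra under PFA.

\begin{maintheorem}
\leavevmode
\begin{enumerate}
\item In ZFC, $\Spec(\fin)\subseteq\Spec(\I)$ for every analytic ideal $\I$.
\item Under PFA, the gap spectra of analytic ideals are exactly the eight sets
$$\{(\omega,\omega_2),(\omega_1,\omega_1)\}\cup S,\quad\text{where } S\subseteq\{(\omega,\omega_1),(\omega_1,\omega_2),(\omega_2,\omega_2)\}.$$
Each of them is the spectrum of a $\mathbf{\Pi}^0_3$ ideal.
\end{enumerate}
\end{maintheorem}

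Section~\ref{sec:prelim} fixes the notation and records the inequality $\bb(\I,\I,\I)\leq\bb_R(\I)$, which is our tool for excluding $(\omega,\omega_1)$-gaps.

In Section~\ref{sec:every} we prove item (1). The new case is that of gaps with a countable side. We show that an analytic ideal without suitable gaps of this kind would extend to an analytic ideal with a $\sigma$-complete quotient, and that there are no such ideals.

In Section~\ref{sec:three} we show that each of the three optional types can occur without the other two. The hardest one is $(\omega_1,\omega_2)$, because the usual coloring arguments against $(\omega_2,\omega_2)$-gaps exclude $(\omega_1,\omega_2)$-gaps as well. We construct a new ideal for this case.

Section~\ref{sec:list} completes the proof of item (2). It also shows that the types $(\omega_1,\omega_2)$ and $(\omega_2,\omega_2)$ can be missing only for weak P-ideals. In Section~\ref{sec:values} we describe the values of $\bb_R(\I)$ and $\bb(\I,\I,\I)$ on analytic ideals, and Section~\ref{sec:questions} lists what remains open.

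\section{Preliminaries}
\label{sec:prelim}

For $g\in\omega^\omega$ we abbreviate $\{i:g(i)\leq m\}$ to $\{g\leq m\}$, and similarly for other inequalities. For a finite sequence $s$, the basic clopen set determined by $s$ is denoted by $[s]$.

\subsection{Ideals}

All ideals live on countable sets, are proper and contain the finite sets. We write $A\subseteq_\I B$ if $A\setminus B\in\I$, and $\I^+$ for the family of sets outside $\I$. Restrictions $\I\restriction X$ and disjoint sums $\I\oplus\J$ are defined as in \cite{FK}. An ideal $\I$ is a \emph{weak P-ideal} if for any $A_0,A_1,\ldots\in\I$ some member of $\I^+$ has finite intersection with each $A_n$.

A \emph{lower semicontinuous submeasure} is a monotone and subadditive function $\varphi:\cP(\omega)\to[0,\infty]$ such that $\varphi(\emptyset)=0$ and $\varphi(A)=\sup_n\varphi(A\cap n)$. For such $\varphi$ the sets $\{A:\varphi(A)\leq\varepsilon\}$ are closed.

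\begin{theorem}[{Talagrand~\cite[Th\'eor\`eme~21]{Talagrand}}]
\label{thm:talagrand}
If an ideal $\I$ has the Baire property, in particular if it is analytic, then there is a finite-to-one surjection $f:\omega\to\omega$ such that $f^{-1}[X]\in\I$ if and only if $X$ is finite.
\end{theorem}

\subsection{Gaps}

Families $\cL,\cR\subseteq\cP(\omega)$ are \emph{$\I$-orthogonal} if $L\cap R\in\I$ for all $L\in\cL$ and $R\in\cR$. A set $C$ \emph{separates} them modulo $\I$ if $L\subseteq_\I C$ and $R\cap C\in\I$ for all such $L$ and $R$.

Let $\kappa$ and $\lambda$ be infinite regular cardinals. A \emph{$\kappa$-chain} modulo $\I$ is a sequence $\langle L_\alpha:\alpha<\kappa\rangle$ with $L_\alpha\subseteq_\I L_\beta$ for $\alpha<\beta$. A \emph{$(\kappa,\lambda)$-pregap} consists of a $\kappa$-chain and a $\lambda$-chain which are $\I$-orthogonal. It is a \emph{gap} if no set separates them.

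Passing to cofinal subchains does not change the separating sets. Neither chain of a gap is eventually constant modulo $\I$, so both can be made strictly increasing in $\cP(\omega)/\I$. Thus our definition agrees with the usual one, and $\kappa,\lambda\leq\cc$ for every gap. There are no $(\omega,\omega)$-gaps, since $\bigcup_n(L_n\setminus\bigcup_{m\leq n}R_m)$ separates any countable pregap.

A pregap modulo $\I\oplus\J$ is separated if and only if its traces on both summands are. Hence
\begin{equation}
\label{eq:sum}
\Spec(\I\oplus\J)=\Spec(\I)\cup\Spec(\J).
\end{equation}
Similarly, $\Spec(\I\restriction X)\subseteq\Spec(\I)$ for $X\in\I^+$.

\subsection{Two ideal versions of the bounding number}

The Rothberger number $\bb_R(\I)$ is also the least size of a family, not necessarily a chain, which is $\I$-orthogonal to some countable family and cannot be separated from it \cite[Lemma~2.2]{BM}. We put $\min\emptyset=\cc^+$.

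Let $\cD_\I$ consist of those $g\in\omega^\omega$ whose fibers all belong to $\I$, and let $g\leq_\I f$ mean that $\{g>f\}\in\I$. Then $\bb(\I,\I,\I)$ is the least size of a subset of $\cD_\I$ with no $\leq_\I$-lower bound in $\cD_\I$. It is uncountable \cite[Theorem~4.2]{FK}.

\begin{proposition}
\label{prop:two}
Let $\I$ be an ideal.
\begin{enumerate}
\item $\kappa<\bb(\I,\I,\I)$ if and only if for any $\kappa$ sequences $\langle N^\alpha_j:j\in\omega\rangle\in\I^\omega$ there is $\langle C_j\rangle\in\I^\omega$ with $\bigcup_j(N^\alpha_j\setminus C_j)\in\I$ for all $\alpha$.
\item $\bb(\I,\I,\I)\leq\bb_R(\I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\{g>f\}=\bigcup_j(\{f\leq j\}\setminus\{g\leq j\})$. Moreover, every sequence in $\I^\omega$ is termwise contained in $\langle\{f\leq j\}:j\in\omega\rangle$ for some $f\in\cD_\I$.

(2) Let $\{A_j:j\in\omega\}$ and $\{R_\alpha:\alpha<\kappa\}$ be $\I$-orthogonal, where $\kappa<\bb(\I,\I,\I)$. Apply (1) to $N^\alpha_j=A_j\cap R_\alpha$. Then $\bigcup_j(A_j\setminus C_j)$ separates the two families.
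\end{proof}

\section{Gaps which occur in every analytic quotient}
\label{sec:every}

This section is carried out in ZFC.

\subsection{Analytic quotients are not $\sigma$-complete}

The first lemma is a form of the fact that limits along an analytic filter have bounded Borel class (see Debs and Saint Raymond~\cite{DSR}). Kwela~\cite{Kwela} used ideas from \cite{DSR} to prove that $\bb(\I,\I,\I)\leq\dd$ for analytic ideals.

\begin{lemma}
\label{lem:borel}
Let $\I$ be an analytic ideal and let $x\mapsto B_x$ be a continuous map from $2^\omega$ into $\I^+$. There is a Borel set $E\subseteq2^\omega$ such that no continuous map $x\mapsto C_x\in\cP(\omega)$ satisfies
\begin{equation}
\label{eq:decide}
B_x\subseteq_\I C_x\ \text{ for }x\in E\qquad\text{and}\qquad B_x\cap C_x\in\I\ \text{ for }x\notin E.
\end{equation}
\end{lemma}

\begin{proof}
The sets $\{(x,C):B_x\subseteq_\I C\}$ and $\{(x,C):B_x\cap C\in\I\}$ are analytic and disjoint. By Lusin's separation theorem, for some $\alpha<\omega_1$ there is a $\mathbf{\Sigma}^0_\alpha$ set $W$ containing the first and disjoint from the second. If \eqref{eq:decide} holds, then $E=\{x:(x,C_x)\in W\}$ is $\mathbf{\Sigma}^0_\alpha$. So any Borel set which is not $\mathbf{\Sigma}^0_\alpha$ is as required.
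\end{proof}

\begin{lemma}
\label{lem:complete}
If $\I$ is an analytic ideal, then $\cP(\omega)/\I$ is not $\sigma$-complete.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:talagrand} there is a finite-to-one $t:\omega\to2^{<\omega}$ such that preimages of infinite sets are in $\I^+$. Put
\begin{equation}
\label{eq:Bx}
B_x=\{i:t(i)\subseteq x\}\in\I^+\qquad(x\in2^\omega).
\end{equation}
Consider the sets $E$ for which \eqref{eq:decide} holds with a constant map $C_x=C$. A clopen set $E$ has this property, with $C=\{i:[t(i)]\subseteq E\}$. The property is preserved by complements. If $C_m$ works for $E_m$ and $C$ represents the supremum of the sets $C_m$ in $\cP(\omega)/\I$, then $C$ works for $\bigcup_mE_m$. Hence, if the quotient were $\sigma$-complete, all Borel sets would have the property, contrary to Lemma~\ref{lem:borel}.
\end{proof}

\subsection{Matrices}

In this subsection $\I$ is a fixed analytic ideal.

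\begin{definition}
A \emph{matrix} is a family $M=\langle M_{n,k}:n,k\in\omega\rangle$ of subsets of $\omega$ such that $M_{n,k}\subseteq M_{n,k+1}$. For $h\in\omega^\omega$ let
$$M(h)=\bigcup_{n\in\omega}M_{n,h(n)}.$$
We say that $M$ is \emph{small} if $M(h)\in\I$ for all $h$.
\end{definition}

We allow the index $n$ to range over any countably infinite set, which we identify with $\omega$ when convenient.

\begin{lemma}
\label{lem:small}
Each of the following conditions implies that a matrix $M$ is small.
\begin{enumerate}
\item $M(h)\in\I$ for comeager many $h$.
\item All entries of $M$ are in $\I$, and $M(h)\in\I$ for all $h$ from some $\leq^*$-unbounded set of nondecreasing functions.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to show that $M(g)\in\I$ for a given nondecreasing $g$.

(1) Let $\tau$ be the homeomorphism of $\omega^\omega$ which, on the $n$th coordinate, exchanges $k$ with $k+g(n)$ for each $k<g(n)$. There is $h$ with $M(h),M(\tau h)\in\I$. Since $g\leq\max\{h,\tau h\}$, we get $M(g)\subseteq M(h)\cup M(\tau h)\in\I$.

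(2) The set of nondecreasing $h$ with $M(h)\in\I$ is analytic and unbounded. Hence it contains all branches of a superperfect tree $T$ \cite[21.23]{Kechris}. Recursively choose infinitely branching nodes $s_i\in T$ such that
$$|s_i|<|s_{i+1}|,\qquad s_i\subseteq s_{i+2},\qquad s_{i+2}(|s_i|)\geq g(|s_{i+1}|).$$
Let $h_0=\bigcup_is_{2i}$ and $h_1=\bigcup_is_{2i+1}$. Then $h_{i\bmod 2}\geq g$ on $[|s_i|,|s_{i+1}|)$. So $M(g)$ is covered by $M(h_0)$, $M(h_1)$ and finitely many entries of $M$.
\end{proof}

For a sequence $\bar M=\langle M^j:j\in\omega\rangle$ of small matrices and $g\in\omega^\omega$, let $\bar M*g$ be the matrix with the entries $(\bar M*g)_{(j,n),k}=M^j_{n,k}\cap\{g\geq j\}$. These entries are in $\I$, and for $h=\langle h_j:j\in\omega\rangle$ we have
$$(\bar M*g)(h)=\bigcup_{j\in\omega}\bigl(M^j(h_j)\cap\{g\geq j\}\bigr).$$
Note that whether $i$ belongs to this set depends on $g$ only through $g(i)$.

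\begin{lemma}
\label{lem:sequence}
There is a sequence $\bar M$ of small matrices such that $\bar M*g$ is not small for any $g\in\cD_\I$.
\end{lemma}

\begin{proof}
Suppose that there is no such sequence. Call $E\subseteq2^\omega$ \emph{represented} if there are a continuous map $x\mapsto C_x$ and a small matrix $M$ such that for each $x$ there is $h$ with
$$\{i:\chi_{C_x}(i)\neq\chi_E(x)\}\subseteq M(h).$$
A clopen set $E$ is represented by taking $C_x=\omega$ on $E$ and $C_x=\emptyset$ elsewhere.

Let $E_j$ be represented by $C^j_x$ and $M^j$, and assume that $\chi_{E_j}\to\chi_E$ pointwise. Take $g\in\cD_\I$ such that $\bar M*g$ is small, and put $C_x=\{i:i\in C^{g(i)}_x\}$. This map is continuous. Given $x$, choose $h_j$ witnessing the representation of $E_j$ at $x$, and $m$ such that $\chi_{E_j}(x)=\chi_E(x)$ for $j>m$. Then
$$\{i:\chi_{C_x}(i)\neq\chi_E(x)\}\subseteq\{g\leq m\}\cup(\bar M*g)(\langle h_j\rangle).$$
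Adding the row $\langle\{g\leq k\}:k\in\omega\rangle$ to $\bar M*g$, we obtain a small matrix which shows that $E$ is represented.

By the monotone class theorem, all Borel sets are represented. This contradicts Lemma~\ref{lem:borel} for $B_x=\omega$.
\end{proof}

\begin{lemma}
\label{lem:gap}
There are sets $A_m$, $m\in\omega$, and a matrix $N$ with entries in $\I$ such that $\{A_m:m\in\omega\}$ and $\{N(h):h\in\omega^\omega\}$ are $\I$-orthogonal and cannot be separated modulo $\I$.
\end{lemma}

\begin{proof}
Suppose that all orthogonal pairs of this form can be separated. Take $\bar M$ from Lemma~\ref{lem:sequence}. Let $\J$ consist of those $Y\subseteq\omega$ for which there is $g\in\omega^\omega$, called a \emph{witness}, such that
$$Y\cap\{g\leq m\}\in\I\ \text{ for all }m\qquad\text{and}\qquad Y\cap(\bar M*g)(h)\in\I\ \text{ for all }h.$$
The family $\J$ contains $\I$ and is closed under subsets. It is closed under finite unions, since witnesses for two disjoint sets can be glued together. By the choice of $\bar M$ we have $\omega\notin\J$. So $\J$ is an ideal.

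By Lemma~\ref{lem:small}(1), the words ``for all $h$'' can be replaced by ``for comeager many $h$''. This quantifier preserves analytic sets \cite[29.22]{Kechris}, so $\J$ is analytic. We will show that $\cP(\omega)/\J$ is $\sigma$-complete, contradicting Lemma~\ref{lem:complete}.

\smallskip

First we prove that
\begin{equation}
\label{eq:directed}
\text{for any }Y_0,Y_1,\ldots\in\J\text{ there is }Y\in\J\text{ with }Y_m\subseteq_\I Y\text{ for all }m.
\end{equation}
We may assume that the sets $Y_m$ are pairwise disjoint. Let $g_m$ be a witness for $Y_m$. Since
$$(\bar M*\max\{g_m,m\})(h)\subseteq(\bar M*g_m)(h)\cup\bigcup_{j\leq m}M^j(h_j),$$
we may also assume that $g_m\geq m$. Let $g$ agree with $g_m$ on $Y_m$ for every $m$. Then $Y_m\cap(\bar M*g)(h)\in\I$ for all $m$ and $h$. By our assumption there is $Y$ with $Y_m\subseteq_\I Y$ and $Y\cap(\bar M*g)(h)\in\I$ for all $m$ and $h$. We can take $Y\subseteq\bigcup_mY_m$. Then
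$$Y\cap\{g\leq k\}\subseteq\bigcup_{m\leq k}\bigl(Y_m\cap\{g_m\leq k\}\bigr)\in\I,$$
so $g$ is a witness for $Y$.

\smallskip

Now let $A_m$, $m\in\omega$, be arbitrary sets. Choose $a\in\omega^\omega$ with $a(i)=\min\{m:i\in A_m\}$ for $i\in\bigcup_mA_m$. Then
$$A_m\cap(\bar M*a)(h)\subseteq\bigcup_{j\leq m}M^j(h_j)\in\I.$$
Hence there is $S\subseteq\bigcup_mA_m$ with $A_m\subseteq_\I S$ and $S\cap(\bar M*a)(h)\in\I$ for all $m$ and $h$.

Clearly $S$ is an upper bound of the sets $A_m$ modulo $\J$. To see that it is the least one, take $B\subseteq S$ such that $B\cap A_m\in\J$ for all $m$. By \eqref{eq:directed} there is $Y\in\J$ with $(B\setminus Y)\cap A_m\in\I$ for all $m$. Then $a$ is a witness for $B\setminus Y$, and so $B\in\J$.
\end{proof}

\subsection{The smallest spectrum}

\begin{theorem}
\label{thm:smallest}
$\Spec(\fin)\subseteq\Spec(\I)$ for every analytic ideal $\I$.
\end{theorem}

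\begin{proof}
Let $\langle L_\alpha:\alpha<\kappa\rangle$ and $\langle R_\xi:\xi<\lambda\rangle$ form a gap modulo $\fin$, with $\kappa\leq\lambda$.

Assume first that $\kappa=\omega$. We may suppose that $L_0\subseteq L_1\subseteq\dots$. The functions $h_\xi(m)=\max(\{m\}\cup(L_m\cap R_\xi))$ are nondecreasing, and $h_\xi\leq^*h_\eta$ for $\xi<\eta$. They form an unbounded family, because a bound $h$ would give the separating set $\bigcup_m\{i\in L_m:i>h(m)\}$.

Take $A_m$ and $N$ from Lemma~\ref{lem:gap}. We may assume that the sets $A_m$ increase. The entries of $N$ are in $\I$, so $\langle N(h_\xi):\xi<\lambda\rangle$ is a chain modulo $\I$. Suppose that $C$ separates $\langle A_m\rangle$ from this chain. By Lemma~\ref{lem:small}(2), the matrix $\langle N_{n,k}\cap C\rangle$ is small. Thus $C$ separates $\langle A_m\rangle$ from all the sets $N(h)$, a contradiction.

\smallskip

The case $\kappa>\omega$ is due to Todorcevic~\cite{TodQuotients}. We include the short argument. Take $f$ from Theorem~\ref{thm:talagrand}, and suppose that $C$ separates $\langle f^{-1}[L_\alpha]\rangle$ from $\langle f^{-1}[R_\xi]\rangle$ modulo $\I$. The analytic family $\K=\{X:f^{-1}[X]\subseteq_\I C\}$ contains every $L_\alpha$, and its members have finite intersection with every $R_\xi$.

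Fix a continuous surjection $\pi:\omega^\omega\to\K$ and points $w_\alpha$ with $\pi(w_\alpha)=L_\alpha$. After removing boundedly many indices, each initial segment of each $w_\alpha$ is shared by cofinally many $w_\beta$. Let $T$ be the tree of these initial segments. For $s\in T$ the set $U_s=\bigcup\{L_\alpha:s\subseteq w_\alpha\}$ almost contains every $L_\alpha$, so it has infinite intersection with some $R_\xi$. As $\lambda>\omega$, one $\xi$ works for all $s\in T$.

By continuity of $\pi$, we can choose $s_0\subsetneq s_1\subsetneq\dots$ in $T$ and $n_0<n_1<\dots$ in $R_\xi$ such that $n_i\in\pi(w)$ for all $w\in[s_{i+1}]$. Then $\pi(\bigcup_is_i)\cap R_\xi$ is infinite, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:rothberger}
Every analytic quotient has an $(\omega,\bb)$-gap. In particular, $\bb_R(\I)\leq\bb$ for every analytic ideal $\I$.
\end{corollary}

\section{Ideals with exactly one additional type}
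\label{sec:three}

From PFA we use only Martin's axiom, the equalities $\bb=\cc=\aleph_2$, and the Open Coloring Axiom (OCA) of \cite{TodPartition}.

\subsection{Open colorings}

The following statement was introduced by Farah~\cite{FarahNets}, and Moore~\cite{Moore} proved that it follows from OCA.

\smallskip

\emph{Let $Z$ be a separable metric space and let $G_0\supseteq G_1\supseteq\dots$ be open subsets of $[Z]^2$. Then either $Z=\bigcup_mZ_m$ with $[Z_m]^2\cap G_m=\emptyset$, or there is an injection $e$ from an uncountable subset of $2^\omega$ into $Z$ such that $\{e(x),e(y)\}\in G_{\Delta(x,y)}$ for $x\neq y$.}

\smallskip

Here $\Delta(x,y)$ is the first coordinate at which $x$ and $y$ differ.

\begin{lemma}[PFA]
\label{lem:oca}
Let $Z$ be a separable metric space and let $F_0\subseteq F_1\subseteq\dots$ be closed symmetric subsets of $Z^2$. Call $X\subseteq Z$ homogeneous if $X^2\subseteq F_m$ for some $m$. If every subset of $Z$ of size at most $\aleph_1$ is a countable union of homogeneous sets, then so is $Z$.
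\end{lemma}

\begin{proof}
Let $G_m$ consist of the pairs outside $F_m$. The second alternative would give a set of size $\aleph_1$ whose homogeneous subsets are all finite. So the first alternative holds. Each $(z,z)$ belongs to some $F_{m'}$, and we split each $Z_m$ according to the least such $m'$.
\end{proof}

\begin{lemma}[PFA]
\label{lem:uniform}
Let $\varphi_0\geq\varphi_1\geq\dots$ be lower semicontinuous submeasures such that $\cE=\{A:\lim_m\varphi_m(A)=0\}$ is an ideal, and let $\varepsilon>0$.
\begin{enumerate}
\item Every $(\kappa,\omega_2)$-pregap modulo $\cE$, where $\kappa\in\{\omega_1,\omega_2\}$, has cofinal subchains $\cL$ and $\cR$ such that, for some $m$, we have $\varphi_m(L\cap R)\leq\varepsilon$ for all $L\in\cL$ and $R\in\cR$.
\item Let $\langle D_\xi:\xi<\omega_2\rangle$ be a chain modulo $\cE$, let $K$ be the closure of $\{D_\xi:\xi<\omega_2\}$ in $\cP(\omega)$, and let $r\geq1$. There are $m$ and a cofinal subchain such that for every union $U$ of at most $r$ of its members there is $D\in K$ with $\varphi_m(U\setminus D)\leq\varepsilon$.
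\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ be the set of all pairs $(L_\alpha,R_\xi)$ from the pregap. Put $((L,R),(L',R'))$ into $F_m$ if $\varphi_m(L\cap R')\leq\varepsilon$ and $\varphi_m(L'\cap R)\leq\varepsilon$.

Given at most $\aleph_1$ pairs $(L_\alpha,R_\xi)$, take $\zeta<\omega_2$ above all their indices $\xi$. To each pair assign $m$ such that $\varphi_m(L_\alpha\cap R_\zeta)\leq\varepsilon/2$ and $\varphi_m(R_\xi\setminus R_\zeta)\leq\varepsilon/2$. The pairs with the same $m$ form a homogeneous set.

By Lemma~\ref{lem:oca}, $Z$ is a countable union of homogeneous sets. Since $\kappa\times\omega_2$ is $\sigma$-directed, one of them is indexed by a cofinal subset of $\kappa\times\omega_2$. Its two projections are as required.

\smallskip

(2) Consider first $r\leq2$. Put $(A,A')$ into $F_m$ if $\varphi_m((A\cup A')\setminus D)\leq\varepsilon$ for some $D\in K$. This is a closed relation on $\cP(\omega)$, as $K$ is compact. For each $\zeta<\omega_2$, the homogeneous sets $\{D_\xi:\varphi_m(D_\xi\setminus D_\zeta)\leq\varepsilon/2\}$, $m\in\omega$, cover $\{D_\xi:\xi<\zeta\}$. So Lemma~\ref{lem:oca} gives a cofinal homogeneous subchain. Note that its closure is homogeneous too.

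To pass from $r$ to $2r$, apply the case of two sets with $\varepsilon/2$. Then apply the case of $r$ sets with $\varepsilon/4$ to the resulting subchain and its closure, and take the larger of the two values of $m$.
\end{proof}

\subsection{The type $(\omega,\omega_1)$}

Let $\I_b$ be the $\mathbf{\Sigma}^0_2$ ideal on $2^{<\omega}$ generated by the branches. By \cite[Corollary~7.3]{FK}, $\bb(\I_b,\I_b,\I_b)=\aleph_1$. The gap in the next proof adapts the argument given there.

For $A\subseteq2^{<\omega}$ let $\acc(A)$ be the set of those $x\in2^\omega$ such that, for every $n$, some element of $A$ extends $x\restriction n$ and is not an initial segment of $x$. This set is closed, and $\acc(A\cup B)=\acc(A)\cup\acc(B)$. By compactness of $2^\omega$,
$$A\in\I_b\iff\acc(A)=\emptyset.$$

\begin{theorem}[PFA]
\label{thm:branch}
$\Spec(\I_b)$ contains $(\omega,\omega_1)$, and it contains neither $(\omega_1,\omega_2)$ nor $(\omega_2,\omega_2)$.
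\end{theorem}

\begin{proof}
Partition $2^{<\omega}$ into sets $A_n$, each a union of infinitely many levels. Take distinct $x_{\alpha,n}\in2^\omega$ for $\alpha<\omega_1$ and $n\in\omega$. The sets $R_\alpha=\bigcup_n\{s\in A_n:s\subseteq x_{\alpha,n}\}$ are $\I_b$-orthogonal to the sets $A_n$. If $A_n\subseteq_{\I_b}C$ for all $n$, then the complement of $C$ is covered by countably many branches. Choose $\alpha$ such that no $x_{\alpha,n}$ is among them. Then $R_\alpha\cap C$ has infinite intersection with infinitely many branches, so it is not in $\I_b$. Thus $\bb_R(\I_b)=\aleph_1$.

\smallskip

Now let $\langle L_\alpha:\alpha<\kappa\rangle$ and $\langle R_\xi:\xi<\omega_2\rangle$ form a pregap, with $\kappa\in\{\omega_1,\omega_2\}$. Let $Z$ be the set of pairs $(a,b)$ of disjoint antichains of $2^{<\omega}$ such that $a\subseteq L_\alpha$ and $b\subseteq R_\xi$ for some $\alpha$ and $\xi$. Let every $F_m$ be the relation $a\cap b'=a'\cap b=\emptyset$.

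For any $\aleph_1$ pairs from $Z$ there is $\zeta$ such that all the sets $a\cap R_\zeta$ and $b\setminus R_\zeta$ are in $\I_b$. Being antichains, they are finite. The pairs for which these two finite sets are the same form a homogeneous set. By Lemma~\ref{lem:oca}, $Z$ is a union of homogeneous sets $Z_n$. Let $C_n$ be the union of the first coordinates of the pairs in $Z_n$. Then
\begin{equation}
\label{eq:antichains}
\text{for every }(a,b)\in Z\text{ there is }n\text{ with }a\subseteq C_n\text{ and }b\cap C_n=\emptyset.
\end{equation}

For each $n$, the closed sets $\acc(L_\alpha\setminus C_n)$ increase with $\alpha$, and the closed sets $\acc(R_\xi\cap C_n)$ increase with $\xi$. By separability both sequences are eventually constant. Fix members $L$ and $R$ of the two chains at which all these sequences have stabilized, and put
$$Q_n=\bigl((L\setminus R)\setminus C_n\bigr)\cup\bigl((R\setminus L)\cap C_n\bigr).$$
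Since $L\cap R\in\I_b$, the set $\acc(Q_n)$ contains all $\acc(L_\alpha\setminus C_n)$ and all $\acc(R_\xi\cap C_n)$.

We claim that $\bigcap_n\acc(Q_n)=\emptyset$. If $x$ belonged to this intersection, we could pick $t_n\in Q_n$ branching off $x$ at strictly increasing levels. Then $t=\{t_n:n\in\omega\}$ would be an antichain, and $(t\cap L,t\cap R)$ would contradict \eqref{eq:antichains}.

By compactness there is $m$ such that for each $s\in2^m$ there is $n(s)$ with $[s]\cap\acc(Q_{n(s)})=\emptyset$. Let $C=\bigcup_{s\in2^m}\{u\in C_{n(s)}:s\subseteq u\}$. Then $\acc(L_\alpha\setminus C)$ and $\acc(R_\xi\cap C)$ are empty for all $\alpha$ and $\xi$, so $C$ separates the pregap.
\end{proof}

\subsection{The type $(\omega_2,\omega_2)$}

Let $\mu(A)=\sum_{n\in A}1/(n+1)$, and let $\I_{1/n}=\{A:\mu(A)<\infty\}$ be the summable ideal. The forcing in the next proof is in the spirit of the theorem of Avil\'es and Todorcevic~\cite{AT} that Martin's axiom excludes triple gaps of size $\aleph_1$.

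\begin{theorem}[PFA]
\label{thm:summable}
$\Spec(\I_{1/n})$ contains $(\omega_2,\omega_2)$, and it contains neither $(\omega,\omega_1)$ nor $(\omega_1,\omega_2)$.
\end{theorem}

\begin{proof}
Farah~\cite{FarahGaps} proved that every $\mathbf{\Sigma}^0_2$ P-ideal which is not generated by a single set over $\fin$ has an analytic Hausdorff gap. This is a pair of orthogonal analytic families, both $\sigma$-directed modulo the ideal, which cannot be separated. Under Martin's axiom it yields a $(\cc,\cc)$-gap (see \cite[Section~1]{BM}). Indeed, each side generates over $\I_{1/n}$ an analytic P-ideal. In such an ideal any fewer than $\add(\mathcal N)=\cc$ sets have a $\subseteq^*$-bound \cite{TodAnalytic}, so it has a cofinal $\cc$-chain.

By \cite[Corollary~6.4]{FK}, $\bb(\I,\I,\I)=\bb$ for every P-ideal $\I$ with the Baire property. So Proposition~\ref{prop:two} excludes $(\omega,\omega_1)$-gaps.

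\smallskip

Let $\langle L_\alpha:\alpha<\omega_1\rangle$ and $\langle R_\xi:\xi<\omega_2\rangle$ form a pregap. As $\I_{1/n}$ is a P-ideal, we can recursively enlarge each $L_\alpha$ by a member of $\I_{1/n}$ so that $L_\alpha\subseteq^*L_\beta$ for $\alpha<\beta$. Apply Lemma~\ref{lem:uniform}(1) to $\varphi_m(A)=\mu(A\setminus m)$. Passing to subchains, we may assume that there is a constant $c$ with $\mu(L_\alpha\cap R_\xi)\leq c$ for all $\alpha$ and $\xi$.

Call a finite set $s$ \emph{good} if $s\subseteq L_\beta$ for uncountably many $\beta$. For such $s$ we have $\mu(s\cap R_\xi)\leq c$ for all $\xi$. For each $\alpha$ and $m$ there is a number $t_\alpha(m)$ such that, for every good $s\subseteq m$, the set $s\cup(L_\alpha\setminus t_\alpha(m))$ is contained in uncountably many $L_\beta$. Since $\bb>\aleph_1$, there are $0=n_0<n_1<\dots$ such that for each $\alpha$ we have $t_\alpha(n_j)\leq n_{j+1}$ for almost all $j$.

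Let $I_j=[n_j,n_{j+1})$ and $\cU_0=\{\emptyset\}$. For $j\geq1$ let
$$\cU_j=\{u\subseteq I_j:s\cup u\text{ is good for every good }s\subseteq n_{j-1}\}.$$
For each $\alpha$ we have $L_\alpha\cap I_j\in\cU_j$ for almost all $j$. If $u_j\in\cU_j$ for all $j$, then by induction the finite unions of the $u_j$ with even $j$ are good, and so are those with odd $j$. Hence $\mu(R_\xi\cap\bigcup_ju_j)\leq2c$ for all $\xi$. It therefore suffices to find $u_j,v_j\in\cU_j$ such that $C=\bigcup_j(u_j\cup v_j)$ almost contains every $L_\alpha$.

Consider the following poset. A condition is a pair $(p,\alpha)$, where $\alpha<\omega_1$ and $p=\langle(u_j,v_j):j<l\rangle$, such that $u_j,v_j\in\cU_j$ for $j<l$ and $L_\alpha\cap I_j\in\cU_j$ for $j\geq l$. Put
$$C(p,\alpha)=\bigcup_{j<l}(u_j\cup v_j)\cup(L_\alpha\setminus n_l).$$
Say that $(q,\beta)$ extends $(p,\alpha)$ if $q\supseteq p$ and $C(q,\beta)\supseteq C(p,\alpha)$.

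Two conditions $(p,\alpha)$ and $(p,\alpha')$ have a common extension $(q,\beta)$ with any prescribed $\beta\geq\alpha,\alpha'$ and with $q$ of any sufficiently large length. Indeed, it suffices to continue $p$ with the pairs $(L_\alpha\cap I_j,L_{\alpha'}\cap I_j)$. So the poset is ccc, and for any $\alpha$ and $l$ the conditions $(q,\beta)$ with $\beta\geq\alpha$ and $|q|\geq l$ are dense. A filter meeting these $\aleph_1$ dense sets determines sets $u_j$ and $v_j$ such that $C\supseteq C(q,\beta)$ for all $(q,\beta)$ in the filter. Thus $L_\alpha\subseteq^*C$ for all $\alpha$.
\end{proof}

\subsection{The type $(\omega_1,\omega_2)$}

Let
$$\Omega=\{(k,n,m,j,i)\in\omega^5:i<k\}.$$
Fixing $k\geq1$ we obtain a \emph{row} of $\Omega$, fixing $(k,n)$ a \emph{cell}, and fixing $(k,n,m,j)$ a \emph{block}. Thus each row has infinitely many cells, each cell has infinitely many blocks, and a block in row $k$ has $k$ points.

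For $A\subseteq\Omega$ and a block $I$ put $\mu_I(A)=|A\cap I|/|I|$. Let $d_k(A)$ be the maximum of $\mu_I(A)$ over the blocks $I$ in row $k$.

\begin{definition}
Let $\cH=\cA\cap\cB$, where
\begin{align*}
\cA&=\{A\subseteq\Omega:\textstyle\lim_kd_k(A)=0\},\\
\cB&=\{A\subseteq\Omega:A\text{ meets only finitely many cells in each row}\}.
\end{align*}
\end{definition}

All three families are $\mathbf{\Pi}^0_3$ ideals. The first two lemmas about $\cH$ hold in ZFC.

\begin{lemma}
\label{lem:H-b}
$\bb(\cH,\cH,\cH)\geq\bb$.
\end{lemma}

\begin{proof}
Let $W_l\in\cH$ be the union of the cells $(k,n)$ with $k,n\leq l$. Consider fewer than $\bb$ sequences $\langle N^\alpha_j:j\in\omega\rangle\in\cH^\omega$. For each $\alpha$ and $j$ there is $l_\alpha(j)$ such that $N^\alpha_j\setminus W_{l_\alpha(j)}$ misses the rows $k\leq j$ and has $d_k\leq2^{-j}$ for all $k$. Let $h$ eventually dominate every $l_\alpha$.

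Fix $\alpha$. The sets $N^\alpha_j\setminus W_{h(j)}$ belong to $\cH$, and almost all of them have the two properties above. By the first property their union is in $\cB$. By the second and the convergence of $\sum_j2^{-j}$, it is in $\cA$. Now apply Proposition~\ref{prop:two}(1).
\end{proof}

For the next lemma we need finite sequences $\sigma_\alpha(n)$ of countable ordinals, for $\alpha<\omega_1$ and $n\in\omega$, such that $\sigma_{\alpha+1}(n)=\sigma_\alpha(n)^\frown\alpha$ and
\begin{equation}
\label{eq:sigma}
\text{if }\alpha<\beta\text{, then }\sigma_\alpha(n)\subseteq\sigma_\beta(n)\text{ for almost all }n.
\end{equation}
They are defined by recursion, starting with empty sequences. At a limit ordinal $\delta$ take $\alpha_0<\alpha_1<\dots$ converging to $\delta$. Choose $0=n_0<n_1<\dots$ such that $\sigma_{\alpha_0}(n)\subseteq\dots\subseteq\sigma_{\alpha_i}(n)$ for $n\geq n_i$, and put $\sigma_\delta(n)=\sigma_{\alpha_i}(n)$ for $n_i\leq n<n_{i+1}$.

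\begin{lemma}
\label{lem:H-gap}
$(\omega_1,\bb)\in\Spec(\cH)$.
\end{lemma}

\begin{proof}
Fix distinct points $x_\alpha\in2^\omega$ for $\alpha<\omega_1$. For each $k\geq1$ enumerate the continuous maps from $2^\omega$ to $k$ as $c^k_j$, $j\in\omega$. Put
$$L_\beta=\left\{\bigl(k,n,m,j,c^k_j(x_{\sigma_\beta(n)(m)})\bigr):k\geq1,\ n,j\in\omega,\ m<|\sigma_\beta(n)|\right\}.$$
This set has at most one point in each block, so $L_\beta\in\cA$. By \eqref{eq:sigma}, $L_\alpha\setminus L_\beta\in\cB$ for $\alpha<\beta$. Hence $\langle L_\beta:\beta<\omega_1\rangle$ is a chain modulo $\cH$.

Let $\langle h_\xi:\xi<\bb\rangle$ be $\leq^*$-increasing and unbounded. Let $R_\xi\in\cB$ be the union of the cells $(k,n)$ with $n\leq h_\xi(k)$. Every cell belongs to $\cH$, so these sets also form a chain modulo $\cH$. Moreover, $L_\beta\cap R_\xi\in\cA\cap\cB$.

Suppose that $L_\beta\subseteq_\cH C$ for all $\beta$, and fix $k\geq1$. For each $\alpha$ there is $n$ such that $C$ contains the part of $L_{\alpha+1}$ lying in the cell $(k,n)$. Choose distinct $\alpha_0,\dots,\alpha_{k-1}$ with the same $n=n(k)$ and the same length $m=|\sigma_{\alpha_i}(n)|$. Choose $j$ such that $c^k_j(x_{\alpha_i})=i$ for all $i<k$. Since $\sigma_{\alpha_i+1}(n)(m)=\alpha_i$, the set $C$ contains the whole block $(k,n,m,j)$.

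Finally, take $\xi$ such that $n(k)\leq h_\xi(k)$ for infinitely many $k$. For these $k$ we have $d_k(C\cap R_\xi)=1$. Thus $C\cap R_\xi\notin\cH$.
\end{proof}

To exclude $(\omega_2,\omega_2)$-gaps we will separate a pregap modulo $\cA$ and modulo $\cB$, and then combine the two separating sets.

\begin{lemma}[PFA]
\label{lem:A}
There are no $(\omega_2,\omega_2)$-gaps modulo $\cA$.
\end{lemma}

\begin{proof}
Given a pregap, apply Lemma~\ref{lem:uniform} repeatedly to $\varphi_m=\sup_{k\geq m}d_k$. On a single block, every member of the closure of a family agrees with a member of that family. So we obtain cofinal subchains $\cL_1\supseteq\cL_2\supseteq\dots$ and $\cR_1\supseteq\cR_2\supseteq\dots$, and numbers $k_1<k_2<\dots$, such that the following hold for every block $I$ in a row $k\geq k_p$.
\begin{itemize}
\item[(a)] $\mu_I(L\cap R)\leq2^{-p}$ for all $L\in\cL_p$ and $R\in\cR_p$.
\item[(b)] If $p\geq2$ and $U$ is a union of at most $p+1$ members of $\cL_p$, then $\mu_I(U\setminus L)\leq2^{-p}$ for some $L\in\cL_{p-1}$. The same holds for $\cR_p$ and $\cR_{p-1}$.
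\end{itemize}

We define a separating set $C$ block by block. In the rows $k<k_2$ it is empty. Let $I$ be a block in a row $k$ with $k_q\leq k<k_{q+1}$, where $q\geq2$.

For $2\leq p\leq q$ there is a union $U'_p$ of at most $p$ members of $\cL_p$ such that
$$\mu_I(L\setminus U'_p)\leq1/p\quad\text{for all }L\in\cL_p.$$
To find it, start with the empty set and keep adding members of $\cL_p$ which violate this inequality. Each step increases the measure by more than $1/p$, so there are fewer than $p$ steps. Define $V'_p$ from $\cR_p$ in the same way, and put
$$U_p=I\cap\bigcup_{p\leq r\leq q}U'_r,\qquad V_p=I\cap\bigcup_{p\leq r\leq q}V'_r.$$

By downward induction on $p$ we find $L\in\cL_{p-1}$ with $\mu_I(U_p\setminus L)\leq2^{1-p}$. For $p=q$ this follows from (b). For $p<q$ take $L'\in\cL_p$ with $\mu_I(U_{p+1}\setminus L')\leq2^{-p}$, and apply (b) to $U'_p\cup L'$. The same argument applies to $V_p$. Together with (a) for $p-1$, this gives
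$$\mu_I(U_p\cap V_p)\leq3\cdot2^{1-p}.$$

Let $C\cap I=\bigcup_{2\leq p\leq q}(U_p\setminus V_p)$. The sets $U_p$ and $V_p$ decrease with $p$, so both $U_p\setminus C$ and $V_p\cap C$ are contained in $U_p\cap V_p$. Consequently, for $p\geq2$, $L\in\cL_p$, $R\in\cR_p$ and $k\geq k_p$ we have
$$d_k(L\setminus C),\ d_k(R\cap C)\leq\frac1p+3\cdot2^{1-p}.$$
The subchains $\cL_p$ and $\cR_p$ are cofinal. Hence, for all members $L$ and $R$ of the original chains, the upper limits of $d_k(L\setminus C)$ and $d_k(R\cap C)$ satisfy the same bound. Letting $p\to\infty$, we see that $C$ separates the pregap modulo $\cA$.
\end{proof}

The second item of the next lemma is where $\omega_2$-chains differ from $\omega_1$-chains. It fails for the chain $\langle L_\beta\rangle$ from Lemma~\ref{lem:H-gap}.

\begin{lemma}[PFA]
\label{lem:B}
\leavevmode
\begin{enumerate}
\item There are no $(\omega_2,\omega_2)$-gaps modulo $\cB$.
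\item If $\langle D_\xi:\xi<\omega_2\rangle$ is a chain modulo $\cB$ consisting of members of $\cA$, then there is $D\in\cA$ with $D_\xi\subseteq_\cB D$ for all $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi^k_m(A)$ be the maximum of $\mu_I(A)$ over the blocks $I$ in the cells $(k,n)$ with $n\geq m$. These are lower semicontinuous submeasures with values in $\{0,1/k,\dots,1\}$. Put $\delta_k(A)=\lim_m\varphi^k_m(A)$. Then $A\in\cB$ if and only if $\delta_k(A)=0$ for all $k$.

\smallskip

(1) For each $k$ apply Lemma~\ref{lem:uniform}(1) to $\langle\varphi^k_m:m\in\omega\rangle$ and some $\varepsilon<1/k$. We get cofinal subchains $\cL$, $\cR$ and a number $m$ such that $\bigcup\cL\cap\bigcup\cR$ misses the cells $(k,n)$ with $n\geq m$. Let $C$ agree with $\bigcup\cL$ on row $k$. The resulting set $C$ separates the pregap modulo $\cB$.

\smallskip

(2) For each $k$ the numbers $\delta_k(D_\xi)$ are nondecreasing in $\xi$. So there is $\xi_0$ such that, for every $k$, they have a constant value $w_k$ for $\xi\geq\xi_0$. We have $w_k\leq d_k(D_{\xi_0})$, hence $w_k\to0$.

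Fix $k$. There are $m$ and a cofinal subchain on which $\varphi^k_m\leq w_k$. This inequality also holds on the closure of the subchain. Apply Lemma~\ref{lem:uniform}(2) to this subchain, with $r=k$ and $\varepsilon<1/k$. We get $m'\geq m$ and a cofinal subchain $\cD$ such that every union of at most $k$ members of $\cD$ has $\varphi^k_{m'}\leq w_k$. A block in row $k$ has only $k$ points, so $\varphi^k_{m'}(\bigcup\cD)\leq w_k$.

On row $k$, let $D$ be the part of $\bigcup\cD$ lying in the cells $(k,n)$ with $n\geq m'$. Then $d_k(D)\leq w_k$, and $\delta_k(D_\xi\setminus D)=0$ for all $\xi$. Doing this for every $k$, we obtain the required set.
\end{proof}

\begin{theorem}[PFA]
\label{thm:H}
$\Spec(\cH)$ contains $(\omega_1,\omega_2)$, and it contains neither $(\omega,\omega_1)$ nor $(\omega_2,\omega_2)$.
\end{theorem}

\begin{proof}
Since $\bb=\aleph_2$, the assertions about $(\omega_1,\omega_2)$ and $(\omega,\omega_1)$ follow from Lemmas~\ref{lem:H-b} and~\ref{lem:H-gap} and Proposition~\ref{prop:two}(2).

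Let $\langle L_\xi\rangle$ and $\langle R_\xi\rangle$ form an $(\omega_2,\omega_2)$-pregap modulo $\cH$. By Lemmas~\ref{lem:A} and~\ref{lem:B}(1), it is separated by a set $C_0$ modulo $\cA$ and by a set $C_1$ modulo $\cB$. The sets
$$D_\xi=(L_\xi\setminus C_0)\cup(R_\xi\cap C_0)$$
belong to $\cA$ and form a chain modulo $\cB$. Take $D\in\cA$ from Lemma~\ref{lem:B}(2), and put $C=(C_0\setminus D)\cup(C_1\cap D)$. Then
$$(L_\xi\setminus C)\cup(R_\xi\cap C)\subseteq(D_\xi\setminus D)\cup\Bigl(D\cap\bigl((L_\xi\setminus C_1)\cup(R_\xi\cap C_1)\bigr)\Bigr).$$
Both sets on the right belong to $\cA\cap\cB$. So $C$ separates the pregap modulo $\cH$.
\end{proof}

\section{The spectra under PFA}
\label{sec:list}

\subsection{The complete list}

\begin{theorem}[PFA]
\label{thm:eight}
For a set $\Sigma$ of pairs of cardinals, the following conditions are equivalent.
\begin{enumerate}
\item $\Sigma=\Spec(\I)$ for some analytic ideal $\I$.
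\item $\Sigma=\{(\omega,\omega_2),(\omega_1,\omega_1)\}\cup S$ for some $S\subseteq\{(\omega,\omega_1),(\omega_1,\omega_2),(\omega_2,\omega_2)\}$.
\item $\Sigma=\Spec(\I)$ for some $\mathbf{\Pi}^0_3$ ideal $\I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that $\Spec(\fin)=\{(\omega,\omega_2),(\omega_1,\omega_1)\}$ under PFA.

(1)$\Rightarrow$(2) As $\cc=\aleph_2$ and there are no $(\omega,\omega)$-gaps, only the five listed types are possible. The first two occur by Theorem~\ref{thm:smallest}.

(2)$\Rightarrow$(3) Take the disjoint sum of $\fin$ and those of the ideals $\I_b$, $\cH$ and $\I_{1/n}$ which correspond to the members of $S$. By \eqref{eq:sum} and Theorems~\ref{thm:branch}, \ref{thm:summable} and~\ref{thm:H}, its spectrum is $\Sigma$.

(3)$\Rightarrow$(1) is trivial.
\end{proof}

\subsection{Ideals which are not weak P-ideals}

For these ideals only two of the eight spectra are possible.

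\begin{theorem}
\label{thm:weakP}
Assume that $\bb=\dd$. Let $\I$ be an analytic ideal such that $\I\restriction X$ is not a weak P-ideal for some $X\in\I^+$. Then $(\omega_1,\bb)$ and $(\bb,\bb)$ belong to $\Spec(\I)$.
\end{theorem}

\begin{proof}
We may assume that $X=\omega$. Then there is $g\in\cD_\I$ such that every set on which $g$ is finite-to-one belongs to $\I$. Let $t$ and $B_x$ be as in \eqref{eq:Bx}. For a sequence $\bar K=\langle K_n\rangle$ of compact subsets of $2^\omega$ put
$$S(\bar K)=\{i:[t(i)]\cap K_{g(i)}\neq\emptyset\}.$$
If $K_n\subseteq K'_n$ for almost all $n$, then $S(\bar K)\subseteq_\I S(\bar K')$. If $x\in K_n$ for almost all $n$, then $B_x\subseteq_\I S(\bar K)$. If $K_n\cap K'_n=\emptyset$ for all $n$, then by compactness $g$ is finite-to-one on $S(\bar K)\cap S(\bar K')$, so this set is in $\I$.

Fix a $\leq^*$-increasing dominating sequence $\langle h_\xi:\xi<\bb\rangle$ of strictly increasing functions. For a nonempty analytic set $E\subseteq2^\omega$ choose a continuous surjection $\pi:\omega^\omega\to E$. Let $S^E_\xi=S(\bar K)$, where
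$$K_n=\pi[\{w:w(j)\leq h_\xi(n+j)\text{ for all }j\}].$$
The sets $S^E_\xi$ form a chain modulo $\I$, and for every $x\in E$ there is $\xi$ with $B_x\subseteq_\I S^E_\xi$. Thus, if $E$ is the Borel set from Lemma~\ref{lem:borel}, the chains for $E$ and for $2^\omega\setminus E$ form a $(\bb,\bb)$-gap.

Now let $E$ be the set of reals which do not code a well-ordering of $\omega$, and let $x_\alpha$ code one of type $\omega+\alpha$. Put $L_\beta=S(\bar K)$, where $K_n=\{x_\alpha:\alpha\text{ occurs in }\sigma_\beta(n)\}$. By \eqref{eq:sigma}, $\langle L_\beta\rangle$ and $\langle S^E_\xi\rangle$ form an $(\omega_1,\bb)$-pregap. If $C$ separated it, the analytic set $\{x:B_x\subseteq_\I C\}$ would miss $E$ and contain every $x_\alpha$. This contradicts the boundedness theorem for analytic sets of well-orderings.
\end{proof}

\begin{example}
For $n\geq2$ the Fubini power $\I=\fin^n$ is not a weak P-ideal, and $\bb(\I,\I,\I)=\bb$ by \cite[Corollary~6.6]{FK}. Hence, under PFA,
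$$\Spec(\fin^n)=\{(\omega,\omega_2),(\omega_1,\omega_1),(\omega_1,\omega_2),(\omega_2,\omega_2)\}.$$
\end{example}

\section{The values of $\bb_R(\I)$ and $\bb(\I,\I,\I)$}
\label{sec:values}

We return to ZFC. In \cite{FK,Kwela} there are Borel ideals with $\bb(\I,\I,\I)$ equal to $\aleph_1$, to $\add(\mathcal M)$ and to $\bb$. Here we describe all the values for analytic ideals. For a preorder $\preceq$ let $\bb(\preceq)$ be the least size of an unbounded set.

\begin{theorem}
\label{thm:values}
For every analytic $\sigma$-directed preorder $\preceq$ on a nonempty analytic set there is an analytic ideal $\I$ such that
$$\bb(\I,\I,\I)=\bb_R(\I)=\min\{\bb,\bb(\preceq)\}.$$
Conversely, for every analytic ideal $\I$, each of the cardinals $\bb(\I,\I,\I)$ and $\bb_R(\I)$ equals $\min\{\bb,\bb(\preceq)\}$ for some such preorder.
\end{theorem}

\begin{proof}
We start with the second statement. Both cardinals are uncountable, and they are at most $\bb$ by Proposition~\ref{prop:two} and Corollary~\ref{cor:rothberger}. For the first one take $\geq_\I$ on $\cD_\I$. For the second take $\subseteq_\I$ on the family of all sets $\I$-orthogonal to the countable side of an $(\omega,\bb_R(\I))$-gap.

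\smallskip

Now let $\preceq$ be given. Pulling it back by a continuous surjection, we may assume that it is a preorder on $\omega^\omega$. Let $F\subseteq(\omega^\omega)^3$ be closed and such that $x\preceq y$ if and only if $(x,y,w)\in F$ for some $w$.

For $n\in\omega$ and $p,b\in\omega^\omega$, let $K(n,p,b)$ be the set of those $x$ for which there are $x=x_0,\dots,x_n=p$ and $w_0,\dots,w_{n-1}$, all pointwise bounded by $b$, with $(x_i,x_{i+1},w_i)\in F$ for $i<n$. This set is compact and is $\preceq$-bounded by $p$. Let $T(n,p,b)$ be the tree of initial segments of its elements. These trees generate an analytic ideal $\J$ on $\omega^{<\omega}$. It contains every branch, because $x\in K(0,x,x)$.

Let $\I$ be the analytic ideal on $\omega\times[\omega^{<\omega}]^{<\omega}$ consisting of all subsets of the sets
$$G(Y)=\omega\times[Y]^{<\omega},\qquad Y\in\J.$$

Let $\kappa<\min\{\bb,\bb(\preceq)\}$ be infinite, and consider trees $T(n_\alpha,p_\alpha,b_\alpha)$ for $\alpha<\kappa$. There are $p$ and $w_\alpha$ with $(p_\alpha,p,w_\alpha)\in F$. There is also a countable set of functions such that each $\max\{b_\alpha,p,w_\alpha\}$ is pointwise bounded by one of them, say $b$. Then $T(n_\alpha,p_\alpha,b_\alpha)\subseteq T(n_\alpha+1,p,b)$.

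Consequently, for any $\kappa$ sequences $\langle N^\alpha_j:j\in\omega\rangle\in\I^\omega$ there are $W_0\subseteq W_1\subseteq\dots$ in $\I$ and functions $l_\alpha$ with $N^\alpha_j\subseteq W_{l_\alpha(j)}$. If $h$ eventually dominates every $l_\alpha$, then the sets $C_j=W_{h(j)}$ are as in Proposition~\ref{prop:two}(1). Thus $\bb(\I,\I,\I)\geq\min\{\bb,\bb(\preceq)\}$.

By Proposition~\ref{prop:two}(2) and Corollary~\ref{cor:rothberger}, it remains to show that $\bb_R(\I)\leq\bb(\preceq)$. Enumerate $\omega^{<\omega}$ as $\{z_n:n\in\omega\}$. The sets
$$A_n=\{n\}\times[\omega^{<\omega}]^{<\omega}\qquad\text{and}\qquad R_x=\{(n,\{x\restriction k,z_n\}):n,k\in\omega\}$$
are $\I$-orthogonal. Let $X\subseteq\omega^\omega$, and suppose that $C$ separates $\{A_n:n\in\omega\}$ from $\{R_x:x\in X\}$. Choose $Y_n\in\J$ with $A_n\setminus C\subseteq G(Y_n)$.

For $x\in X$ take $Y\in\J$ with $R_x\cap C\subseteq G(Y)$, and $n$ with $z_n\notin Y$. Then $R_x\cap A_n$ is disjoint from $C$, so $x\restriction k\in Y_n$ for all $k$. Hence $x$ belongs to one of the finitely many compact sets whose trees cover $Y_n$. So $X$ is covered by countably many $\preceq$-bounded sets, and therefore it is bounded.
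\end{proof}

\section{Questions and remarks}
\label{sec:questions}

\begin{remark}
Theorem~\ref{thm:smallest} needs some assumption on the ideal, as the quotient by a maximal ideal has no gaps. Theorem~\ref{thm:eight} needs some assumption beyond ZFC. Indeed, by Theorem~\ref{thm:smallest}, the Continuum Hypothesis implies that all analytic ideals have the spectrum $\{(\omega,\omega_1),(\omega_1,\omega_1)\}$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:eight} lists the spectra, but it is not a criterion for deciding which one a given ideal has. Proposition~\ref{prop:two} and Theorem~\ref{thm:weakP} give partial criteria.
\end{remark}

In the proof of Theorem~\ref{thm:smallest}, the gaps with a countable side are not transferred by an embedding.

\begin{question}
Does every analytic quotient admit an embedding of $\cP(\omega)/\fin$ which preserves all linear gaps?
\end{question}

The four spectra without $(\omega_1,\omega_2)$ were realized above by $\mathbf{\Sigma}^0_2$ ideals.

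\begin{question}
Under PFA, is each of the eight spectra the spectrum of a $\mathbf{\Sigma}^0_2$ ideal?
\end{question}

\begin{question}
Is it consistent that $\bb(\I,\I,\I)<\bb_R(\I)$ for some Borel ideal $\I$?
\end{question}

\end{document}
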